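\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypotheses}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Kernel estimates with arbitrary accretive potentials]{Kernel estimates for parabolic systems with arbitrary accretive potentials: a necessary and sufficient condition}
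\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $d\ge2$, a uniformly elliptic system with square-Dini continuous coefficients satisfies Gaussian kernel estimates uniformly over all accretive matrix potentials if and only if its principal symbol is a scalar quadratic form times a symmetric matrix. For weakly coupled systems, this means that the diffusion matrices are proportional. If the principal part is constant and the condition fails, then a single smooth, symmetric, nonnegative potential makes the kernel unbounded at every positive time. The square-Dini condition is optimal for $d\ge3$. The positive result needs no maximum principle and extends to unbounded diffusion and drift coefficients.
\end{abstract}

\maketitle

\section{Introduction}

We study pointwise bounds for the kernels of the semigroups generated by the operators
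\begin{equation}\label{op}
\cA u=\sum_{i,j=1}^dD_i(A^{ij}D_ju)+\sum_{i=1}^db^iD_iu-Vu=:\dv(A\nabla u)+b\nabla u-Vu,
\end{equation}
where $u:\R^d\to\R^m$ and the coefficients are real, possibly unbounded, $m\times m$ matrices. We ask for which principal parts such bounds follow from the accretivity condition $\ip{V(x)\xi,\xi}\ge0$ alone, with no restriction on the size of $V$, on the signs of its entries or on its antisymmetric part.

For one equation without drift the answer is classical. A nonnegative potential decreases the kernel, so Aronson's bound \cite{Ar} holds uniformly in $V$. The same is true for systems with a common diffusion, $A^{ij}=q_{ij}I$, whose semigroups are dominated by a scalar one. Domination underlies the kernel estimates for vector-valued Schr\"odinger operators in \cite{ALLOR,ALLR,KLMR,MR,Ou}.

If the principal part is not scalar, then the parabolic maximum modulus principle fails \cite{KM,MK} and much less is known. Addona, Lorenzi and Porfido \cite{ALP} point out this obstacle for weakly coupled systems, in which the $h$-th equation has its own diffusion term $\dv(Q^h\nabla u_h)$. They obtain kernel estimates by comparison with a cooperative system, assuming that
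\begin{equation}\label{dom}
v_{hh}-\sum_{k\neq h}|v_{hk}|\quad\text{is bounded from below for every }h.
\end{equation}
Accretive potentials need not satisfy \eqref{dom}, and, as noted in \cite{ALP}, the method does not reach systems coupled at second order. For the latter, Angiuli, Lorenzi and Mangino \cite{ALM} prove generation in $L^p$ for $p$ in an interval around $2$; their kernel estimates concern systems coupled up to first order. The general theory in \cite{Au,HK,Kim} reduces Gaussian bounds to local estimates for solutions, but the classical local estimates for systems depend on the size of $V$. Counterexamples to Gaussian bounds, such as those in \cite{Da2}, rely on irregular leading coefficients.

Our main result is Theorem \ref{main}. Let $d\ge2$, $b=0$, and let $A$ be bounded, uniformly elliptic and, for instance, H\"older continuous. Then the estimate
\begin{equation}\label{gauss}
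|p(t,x,y)|\le Kt^{-d/2}\exp\Big(Kt-\frac{|x-y|^2}{Kt}\Big),\qquad t>0,\ \text{a.e. }x,y\in\R^d,
\end{equation}
holds for all accretive $V$, with $K$ independent of $V$, \emph{if and only if}
\begin{equation}\label{fact}
A(x,\xi):=\sum_{i,j=1}^dA^{ij}(x)\xi_i\xi_j=\ip{Q(x)\xi,\xi}\,S(x),\qquad \xi\in\R^d,
\end{equation}
for some $d\times d$ matrix $Q(x)$ and some \emph{symmetric} $m\times m$ matrix $S(x)$. For weakly coupled systems, \eqref{fact} says that $Q^1(x),\dots,Q^m(x)$ are proportional. Thus the principal part $(\Delta u_1,100\Delta u_2)$ satisfies \eqref{gauss} for every accretive potential, whereas $(\Delta u_1,\Delta u_2+\eps D_{11}u_2)$ does not, however small $\eps>0$ is. In the second case, a single smooth, symmetric, nonnegative potential of arbitrarily slow growth makes the semigroup unbounded, both from $L^1$ to $L^\infty$ and on $L^\infty$, at every positive time (Theorem \ref{single}). In particular, \eqref{dom} cannot in general be replaced by accretivity.

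The necessity of \eqref{fact} holds for measurable coefficients. For sufficiency, $Q$ may be measurable and $S$ square-Dini continuous; for $d\ge3$ no weaker modulus of continuity is enough (Proposition \ref{dini}). Under \eqref{fact} we also obtain weighted estimates of the kind sought in \cite{ALP}, for unbounded coefficients coupled at all orders (Theorem \ref{weighted}). These complement the results of \cite{ALP}, which allow nonproportional diffusions under \eqref{dom}. A factorization like \eqref{fact}, without the symmetry of $S$, appears in the criterion of Maz'ya and Kresin \cite{MK} for the elliptic maximum modulus principle.

The proof of sufficiency has three steps. First, we integrate in time, as is customary for reaction-diffusion systems with unequal diffusivities \cite{Pi}, and use a scalar Green function as a weight, following Maz'ya's method of weighted positivity (see \cite{LM}). This bounds $\int|u(t,x)|^2dt$ at every point $x$. Next, we sum this bound over an orthonormal basis of initial data, using a variant of Nash's argument \cite{Na}. The sum is the time integral of $\|p(t,x,\cdot)\|_2^2$. Finally, the semigroup law makes this quantity almost monotone in $t$, which removes the time integral. No estimate of time derivatives is needed, so $V$ need not be sectorial. It is essential that $V$ does not depend on time (Subsection \ref{time}). For necessity, we perturb a constant vector into an unbounded function $u$ of finite energy with $\ip{\dv(A\nabla u),u}>0$, and construct the potential from $u$.

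Section \ref{s2} contains the assumptions and the construction of the semigroups. The two local estimates are proved in Section \ref{s3}, the kernel estimates in Section \ref{s4} and the characterization in Section \ref{s5}. Section \ref{s6} treats polynomially growing coefficients and the optimality of the assumptions.

\smallskip
\paragraph{\bf Notation.}
For a linear map $M$, $|M|$ is the operator norm, and $M\ge c$ means $\ip{M\theta,\theta}\ge c|\theta|^2$ for all $\theta$; \emph{no symmetry is implied}. We regard $A(x)$ as a linear map on $(\R^m)^d$. We set $\ip x=(1+|x|^2)^{1/2}$. The ball with center $x$ and radius $r$ is $B(x,r)$, and $B(r)=B(0,r)$. The $L^2$ product and the duality extending it are denoted by $(\cdot,\cdot)$. The best constant in $\|Tf\|_q\le K\|f\|_p$, $f\in C_c^\infty$, is $\|T\|_{p\to q}$. A \emph{square-Dini modulus} is a nondecreasing function $\omega\ge0$ with $\int_0^1\omega(r)^2r^{-1}dr<\infty$. Constants $K$ may change from line to line.

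\section{Main assumptions and preliminary results}\label{s2}

\begin{hyp}\label{base}
There exist $\Lambda\ge1$ and continuous functions $\mu>0$ and $v\ge0$ such that, almost everywhere in $\R^d$:
\begin{enumerate}[\rm(i)]
\item $A$ is measurable, $A\ge\mu$ and $|A|\le\Lambda\mu$;
\item the matrices $b^i$ are symmetric and locally Lipschitz continuous, $V\in L^\infty_{\rm loc}$, and $W:=V+\frac12\sum_iD_ib^i\ge v$;
\item $\mu\le\Lambda\ip x^2(1+v)$ and $|b|\le\Lambda\ip x(1+v)$.
\end{enumerate}
\end{hyp}

\subsection{The semigroup and its Lyapunov weights}
Assume Hypotheses \ref{base}. If $u\in H^1_{\rm loc}$ and $\eta\ge0$ is Lipschitz continuous with compact support, then integration by parts and Young's inequality give
\begin{equation}\label{energy}
-(\cA u,\eta^2u)\ge\int\Big[\frac\mu2\eta^2|\nabla u|^2+\big(v\eta^2-2\Lambda^2\mu|\nabla\eta|^2-|b|\eta|\nabla\eta|\big)|u|^2\Big]dx .
\end{equation}

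\begin{proposition}\label{gen}
With domain $\{u\in H^1_{\rm loc}:\sqrt{1+v}\,u\in L^2,\ \cA u\in L^2\}$, the operator $\cA$ generates a contraction semigroup $(T(t))$ on $L^2$. Its orbits belong to $L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$ and solve $D_tu=\cA u$ weakly. The formal adjoint of $\cA$ satisfies Hypotheses \ref{base} and generates $(T(t)^*)$.
\end{proposition}

\begin{proof}
Choose cutoffs $\eta_n$ with $0\le\eta_n\le1$, $\eta_n=1$ on $B(n)$ and $|\nabla\eta_n|\le K\ip x^{-1}$. By (iii) and dominated convergence, \eqref{energy} with $\eta=\eta_n$ shows that $\cA$ is dissipative. For $f\in L^2$, the Lax--Milgram lemma gives $u_n\in H^1_0(B(n))$ with $u_n-\cA u_n=f$ in $B(n)$ and
\[
\int\big(\mu|\nabla u_n|^2+(1+v)|u_n|^2\big)dx\le\|f\|_2^2.
\]
Every weak limit point of $(u_n)$ lies in the domain and solves $u-\cA u=f$. Hence $\cA$ is $m$-dissipative, and its resolvent is the weak limit of the Dirichlet resolvents. The claim on the orbits follows from \eqref{energy} and the density of the domain. The formal adjoint has coefficients $A^T$, $-b$ and $V^T+\sum_iD_ib^i$, so that $W$ is replaced by $W^T$. Its Dirichlet resolvents are adjoint to those of $\cA$, and this relation passes to the limit.
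\end{proof}

\begin{definition}
A Lyapunov weight on $[0,t]$ is a bounded Lipschitz continuous function $\phi=\phi(s,x)$ on $[0,t]\times\R^d$ such that $D_s\phi+2\Lambda^2\mu|\nabla\phi|^2+|b||\nabla\phi|\le v$ almost everywhere.
\end{definition}

\begin{lemma}\label{lyap}
If $\phi$ is a Lyapunov weight on $[0,t]$, then $\|e^{\phi(s_2)}T(s_2-s_1)e^{-\phi(s_1)}\|_{2\to2}\le1$ for $0\le s_1\le s_2\le t$.
\end{lemma}

\begin{proof}
Let $u(s)=T(s-s_1)f$ with $f$ in the domain of $\cA$. Apply \eqref{energy} with $\eta=\eta_ne^{\phi(s)}$ and discard the gradient term. The remaining integrand is dominated by a multiple of $(1+v)|u|^2$. Letting $n\to\infty$ gives $(\cA u,e^{2\phi}u)\le-\int e^{2\phi}D_s\phi\,|u|^2dx$ for almost every $s$. Thus $\|e^{\phi(s)}u(s)\|_2$ is nonincreasing.
\end{proof}

Suppose now that $A$ is bounded and uniformly elliptic, that is, $A\ge c>0$. Set $L=\dv(A\nabla)$. For $0\le V\in L^\infty_{\rm loc}$, we denote by $(T_V(t))$ the semigroup generated by $L-V$. If $V_1=V_2$ on $B(z,2R)$, then
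\begin{equation}\label{local}
\|T_{V_1}(t)f-T_{V_2}(t)f\|_{L^2(B(z,R))}\le K\sqrt t\,R^{-1}\|f\|_2,
\end{equation}
with $K$ depending only on $A$. Indeed, the difference $w$ of the two orbits solves $D_tw=(L-V_1)w$ in $B(z,2R)$ and vanishes at $t=0$. For a standard cutoff $\eta$ between the two balls, \eqref{energy} yields $D_t\|\eta w\|_2^2\le KR^{-2}\|f\|_2^2$.

\subsection{Operators with bounded coefficients}

\begin{definition}\label{class}
The class $\cE(\Lambda)$ consists of the operators
\[
\cB u=\dv(A\nabla u+\tilde bu)+b\nabla u-Vu
\]
on $\R^d$ with bounded measurable coefficients such that $A\ge\Lambda^{-1}$, $|A|,|b|,|\tilde b|\le\Lambda$ and $V\ge-\Lambda$. Given a square-Dini modulus $\omega$, we write $\cB\in\cE(\Lambda,\omega)$ if, in addition,
\[
A^{ij}=q_{ij}S+N^{ij},\qquad N^{ij}=-N^{ji},
\]
where $Q=(q_{ij})$ and $S$ are symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$, and $S$ and the $N^{ij}$ have modulus of continuity $\omega$.
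\end{definition}

In the results on these classes, constants depend only on $d,m,\Lambda,\omega$, and \emph{never on $\|V\|_\infty$}. Both classes are closed under taking adjoints. An operator $\cB\in\cE(\Lambda)$ generates, through its form, an analytic semigroup with $\|e^{t\cB}\|_{2\to2}\le e^{Kt}$. For $u\in H^1$ and bounded Lipschitz continuous $\eta$, we have
\begin{equation}\label{cacc}
-(\cB u,\eta^2u)\ge\frac1{2\Lambda}\int\eta^2|\nabla u|^2dx-K\int(\eta^2+|\nabla\eta|^2)|u|^2dx.
\end{equation}
Hence the parabolic Caccioppoli inequality holds with uniform constants.

\begin{lemma}\label{approx}
If the coefficients of $\cB_n\in\cE(\Lambda)$ are uniformly bounded and converge almost everywhere to those of $\cB$, then $e^{t\cB_n}\to e^{t\cB}$ strongly in $L^2$.
\end{lemma}

\begin{proof}
For large $\lambda$, let $u=(\lambda-\cB)^{-1}f$ and $u_n=(\lambda-\cB_n)^{-1}f$. Then $(\lambda-\cB_n)(u_n-u)=(\cB_n-\cB)u\to0$ in $H^{-1}$. By coercivity $u_n\to u$ in $H^1$, and the Trotter--Kato theorem applies.
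\end{proof}

\section{Local estimates independent of the potential}\label{s3}

The structure of the principal part is used only in the following lemma.

\begin{lemma}\label{average}
Let $\cB\in\cE(\Lambda,\omega)$ have smooth coefficients, and let $u$ be a smooth solution of $D_tu=\cB u$ in $(0,\infty)\times\R^d$. Then, for every $x_0\in\R^d$,
\[
\int_1^2|u(t,x_0)|^2dt\le K\int_{1/2}^3\int_{B(x_0,1)}|u|^2dxdt .
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$. We may also assume that $d\ge3$: otherwise we add dummy variables, extending $Q$ by an identity block and $N,b,\tilde b$ by zero.

Let $R\in(0,1/4)$, to be chosen. Fix $\zeta\in C_c^\infty((1/2,3)\times B(R))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,2]\times\{0\}$. Set $k=d+1$, $\chi=\zeta^k$ and
\[
Z(x)=\int\chi^2|u|^2dt,\qquad Y(x)=\int_{1/2}^3|u|^2dt .
\]
Let $z\in B(R)$ be a maximum point of $Z$, and let $M=Z(z)$. It suffices to prove that $M\le K\|Y\|_{L^1(B(1))}$.

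Let $G$ be the fundamental solution of the scalar operator $-\dv(Q\nabla)$ with pole $z$. By \cite{LSW}, $K^{-1}\le G(x)|x-z|^{d-2}\le K$. The Caccioppoli inequality then gives $\int_{r<|x-z|<2r}|\nabla G|^2dx\le Kr^{2-d}$. Write $\omega_z(x)=\omega(|x-z|)$ and $k'=k/(k-1)$, and note that $k'<d/(d-1)$. Summing over dyadic annuli, we obtain
\begin{equation}\label{green}
\int_{B(R)}\omega_z^2\frac{|\nabla G|^2}Gdx\le K\int_0^{4R}\omega(r)^2\frac{dr}r,\qquad\big\|G+|\nabla G|\big\|_{L^{k'}(B(R))}\le K .
\end{equation}

Replacing $A^{ij}$ by $\tilde A^{ij}=A^{ij}-N^{ij}(z)$ does not change $\cB$. Moreover, $|\tilde A^{ij}-q_{ij}S(z)|\le K\omega_z$, so $\tilde A\ge\frac12\Lambda^{-2}$ on $B(R)$ if $R$ is small. We test the equation with $\chi^2Gu$. The time derivative contributes $-\iint\chi D_t\chi\,G|u|^2$, and the potential contributes at least $-\Lambda\iint\chi^2G|u|^2$. Since $S(z)$ is symmetric, the main term containing $\nabla G$ is
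\[
\chi^2\sum_{i,j}q_{ij}\ip{S(z)D_ju,u}D_iG=\frac12\big\langle Q\nabla\big(\chi^2\ip{S(z)u,u}\big),\nabla G\big\rangle-\chi\ip{S(z)u,u}\ip{Q\nabla\chi,\nabla G}.
\]
The first summand on the right has integral $\frac12\int(\chi^2\ip{S(z)u,u})(t,z)\,dt\ge M/(2\Lambda)$. Estimating all the other terms in absolute value, we find
\begin{align*}
M+\iint\chi^2G|\nabla u|^2\le{}&K\iint\chi|\nabla u||u|\big(\chi G+|\nabla\chi|G+\chi\omega_z|\nabla G|\big)\\
&+K\iint\chi\big(\chi+|D_t\chi|+|\nabla\chi|\big)|u|^2\big(G+|\nabla G|\big).
\end{align*}
By Young's inequality,
\[
M\le K\int_{B(R)}Z\omega_z^2\frac{|\nabla G|^2}Gdx+K_R\iint\zeta^{2k-2}|u|^2\big(G+|\nabla G|\big),
\]
where only $K_R$ depends on $R$. Using \eqref{green}, we fix $R$ so small that the first term is at most $M/2$. H\"older's inequality in $t$ gives $\int\zeta^{2k-2}|u|^2dt\le Z^{1-1/k}Y^{1/k}$. H\"older's inequality in $x$ and \eqref{green} now yield
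\[
M\le KM^{1-1/k}\|Y\|_{L^1(B(1))}^{1/k},
\]
and the assertion follows.
\end{proof}

\begin{lemma}\label{hs}
Let $\cB\in\cE(\Lambda)$ and let $(f_j)$ be orthonormal in $L^2$. Then
\[
\sum_j\int_{B(x_0,1)}|e^{t\cB}f_j|^2dx\le Kt^{-d/2},\qquad t\in(0,3],\ x_0\in\R^d.
\]
\end{lemma}

\begin{proof}
We may assume that the family is finite. Set $u_j=e^{t\cB}f_j$, $\eta(x)=e^{-|x-x_0|}$, $F(t)=\sum_j\|\eta u_j\|_2^2$ and $E(t)=\sum_j\|\eta\nabla u_j\|_2^2$. By \eqref{cacc}, $F'\le-\Lambda^{-1}E+KF$.

Let $P$ be a cube of side $\ell\le1$, and let $(\be_h)$ be the canonical basis of $\R^m$. Bessel's inequality gives
\[
\sum_j\frac1{|P|}\Big|\int_Pu_jdx\Big|^2=\sum_{h=1}^m\sum_j\big(f_j,e^{t\cB^*}(|P|^{-1/2}1_P\be_h)\big)^2\le K .
\]
By Poincar\'e's inequality, $\sum_j\int_P|u_j|^2\le K+\ell^2\sum_j\int_P|\nabla u_j|^2$. We multiply by $\sup_P\eta^2$ and sum over a tiling of $\R^d$ to get
\[
F\le K_1\ell^{-d}+K_1\ell^2E,\qquad \ell\in(0,1].
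\]
If $F\ge2K_1$, then the choice $\ell^d=2K_1/F$ gives $E\ge K^{-1}F^{1+2/d}$. Hence there are $c,K_2>0$ such that $F'\le-cF^{1+2/d}$ whenever $F\ge K_2$. It follows that $F(t)\le\max\{K_2,(2ct/d)^{-d/2}\}$.
\end{proof}

\begin{proposition}\label{ultra}
If $\cB\in\cE(\Lambda,\omega)$, then $\|e^{2\cB}\|_{2\to\infty}\le K$.
\end{proposition}

\begin{proof}
Mollify $Q,S,N,b,\tilde b,V$ at scale $\eps$. The new principal coefficient differs from the mollification of $A$ by at most $K\omega(\eps)$, so the new operator belongs to $\cE(2\Lambda,\omega)$ for small $\eps$. By Lemma \ref{approx}, we may therefore assume that the coefficients are smooth with bounded derivatives.

Fix $x\in\R^d$ and $h\in\{1,\dots,m\}$. By parabolic regularity, for every $t>0$ there is $k_t\in L^2$ such that $(e^{t\cB}f)_h(x)=(f,k_t)$ for all $f\in L^2$. The semigroup law gives $k_2=e^{(2-t)\cB^*}k_t$, so that $\|k_2\|_2\le K\|k_t\|_2$ for $t\in[1,2]$. Let $(f_j)$ be an orthonormal basis of $L^2$. Parseval's identity and Lemmas \ref{average} and \ref{hs} yield
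\[
\|k_2\|_2^2\le K\sum_j\int_1^2|(e^{t\cB}f_j)(x)|^2dt\le K\int_{1/2}^3\sum_j\int_{B(x,1)}|e^{t\cB}f_j|^2dydt\le K.\qedhere
\]
\end{proof}

\section{Kernel estimates}\label{s4}

\begin{theorem}\label{gaussthm}
If $\cB\in\cE(\Lambda,\omega)$, then $e^{t\cB}$ has a kernel satisfying \eqref{gauss}, with $K$ depending only on $d,m,\Lambda$ and $\omega$.
\end{theorem}

\begin{proof}
We use the perturbation method of Davies \cite{Da1}. Let $\phi$ be bounded with $|\nabla\phi|\le\beta$. The operator $\cB_\phi=e^\phi\cB e^{-\phi}$ has the same principal part as $\cB$. Its first-order coefficients are bounded by $K(1+\beta)$ and its potential is bounded from below by $-K(1+\beta)^2$.

Fix $t>0$ and set $r=\min\{\sqrt t/2,(1+\beta)^{-1}\}$. The dilation $x\mapsto rx$ transforms $r^2\cB_\phi$ into an element of $\cE(K,\omega)$. Proposition \ref{ultra}, applied to this operator and to its adjoint, gives
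\[
\|e^{2r^2\cB_\phi}\|_{2\to\infty}+\|e^{2r^2\cB_\phi}\|_{1\to2}\le Kr^{-d/2}.
\]
Also, $\|e^{(t-4r^2)\cB_\phi}\|_{2\to2}\le e^{Kt/r^2}$. Since $t/r^2\le4+(1+\beta)^2t$, we get
\[
\|e^{t\cB_\phi}\|_{1\to\infty}\le Kr^{-d}e^{Kt/r^2}\le Kt^{-d/2}e^{K(1+\beta^2)t}.
\]
Thus the kernel exists. Taking for $\phi$ the truncations of $x\mapsto\ip{\xi,x}$, we obtain
\[
|p(t,x,y)|\le Kt^{-d/2}e^{K(1+|\xi|^2)t-\ip{\xi,x-y}}
\]
for almost every $(x,y)$ and all $\xi\in\mathbb Q^d$. It remains to minimize over $\xi$.
\end{proof}

Gaussian bounds imply local boundedness, as in \cite{HK}. We give the argument to show that it is uniform in $V$. Set $Z_r=(-r^2,0]\times B(r)$.

\begin{corollary}\label{moser}
Let $\cB\in\cE(\Lambda,\omega)$. If $u\in C([-1,0];L^2(B(1)))\cap L^2((-1,0);H^1(B(1)))$ solves $D_tu=\cB u$ weakly in $Z_1$, then
\[
\|u(0,\cdot)\|_{L^\infty(B(1/2))}\le K\|u\|_{L^2(Z_1)}.
\]
\end{corollary}

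\begin{proof}
Let $\zeta$ be a smooth function on $(-\infty,0]\times\R^d$, equal to $1$ on $Z_{3/4}$ and to $0$ outside $Z_{7/8}$. Then $D_t(\zeta u)=\cB(\zeta u)+f+\dv F$, where $f$ and $F$ vanish outside $\Sigma=Z_{7/8}\setminus Z_{3/4}$ and do not involve $V$. The Caccioppoli inequality gives $\|f\|_2+\|F\|_2\le K\|u\|_{L^2(Z_1)}$.

Let $g\in C_c^\infty(B(1/2))$ and $w(s)=e^{-s\cB^*}g$ for $s\le0$. Then
\[
(u(0,\cdot),g)=\iint_\Sigma\big(\ip{f,w}-\ip{F,\nabla w}\big).
\]
By Theorem \ref{gaussthm}, $|w|\le K\|g\|_1$ on $Z_1\setminus Z_{5/8}$. Apply the Caccioppoli inequality to $w$, with a cutoff that vanishes outside this set and equals $1$ on $\Sigma$. No term arises at $s=0$, because the cutoff vanishes on the support of $g$. We get $\|\nabla w\|_{L^2(\Sigma)}\le K\|g\|_1$. Hence $|(u(0,\cdot),g)|\le K\|u\|_{L^2(Z_1)}\|g\|_1$.
\end{proof}

\subsection{Unbounded diffusion and drift coefficients}

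\begin{hyp}\label{unb}
Hypotheses \ref{base} hold, and $A^{ij}=q_{ij}S$, where $Q$ and $S$ are symmetric and the eigenvalues of $S$ lie in $[\Lambda^{-1},\Lambda]$. There exist a square-Dini modulus $\omega$ and a function $\rho:\R^d\to(0,\infty)$ such that, for every $x\in\R^d$ and all $y,z\in x+[-\rho(x),\rho(x)]^d$,
\[
\Lambda^{-1}\le\frac{\mu(y)}{\mu(x)}\le\Lambda,\qquad\rho(x)|b(y)|\le\Lambda\mu(x),\qquad|S(y)-S(z)|\le\omega\Big(\frac{|y-z|}{\rho(x)}\Big).
\]
\end{hyp}

Such a function $\rho$ always exists if $\Lambda>1$ and $S\in C^\alpha_{\rm loc}$. It does not depend on $V$.

\begin{theorem}\label{weighted}
Under Hypotheses \ref{unb}, $T(t)$ has a kernel $p(t,\cdot,\cdot)$ for every $t>0$. Set $r_x=\min\{\rho(x),\frac12\sqrt{t\mu(x)}\}$. For every Lyapunov weight $\phi$ on $[0,t]$ and all $x,y\in\R^d$,
\[
|p(t,\cdot,\cdot)|\le K(r_xr_y)^{-d/2}\exp\Big(\sup_{[0,t/4]\times B(y,r_y)}\phi-\inf_{[3t/4,t]\times B(x,r_x)}\phi\Big)
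\]
almost everywhere in $B(x,r_x/2)\times B(y,r_y/2)$. The constant $K$ depends only on $d,m,\Lambda$ and $\omega$.
\end{theorem}

\begin{proof}
Write $\cA u=\dv(A\nabla u+\frac12bu)+\frac12b\nabla u-Wu$. Rescale space by $r_x$ around $x$ and time by $r_x^2/\mu(x)\le t/4$. On $[-1,1]^d$ the new coefficients satisfy the bounds defining $\cE(K,\omega)$. We extend them to $\R^d$ by successive even reflections, which preserves these bounds. Corollary \ref{moser} shows that every orbit $u$ of the semigroup or of its adjoint satisfies
\begin{equation}\label{mos2}
\|u(t/2)\|_{L^\infty(B(x,r_x/2))}\le Kr_x^{-d/2}\sup_{t/4\le s\le t/2}\|u(s)\|_{L^2(B(x,r_x))}.
\end{equation}
Denote by $\phi^+$ and $\phi^-$ the supremum and the infimum in the statement. For $s\in[t/4,t/2]$, Lemma \ref{lyap} and its dual give
\[
\|e^{\phi(t/2+s)}T(s)f\|_2\le\|e^{\phi(t/2)}f\|_2,\qquad\|e^{-\phi(t/2-s)}T(s)^*g\|_2\le\|e^{-\phi(t/2)}g\|_2 .
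\]
Together with \eqref{mos2}, these imply
\begin{align*}
\|1_{B(x,r_x/2)}T(t/2)e^{-\phi(t/2)}\|_{2\to\infty}&\le Kr_x^{-d/2}e^{-\phi^-},\\
\|e^{\phi(t/2)}T(t/2)1_{B(y,r_y/2)}\|_{1\to2}&\le Kr_y^{-d/2}e^{\phi^+}.
\end{align*}
Composing the two operators proves the theorem.
\end{proof}

\section{The characterization}\label{s5}

In this section $d\ge2$, $A$ is bounded, measurable and uniformly elliptic, and $L=\dv(A\nabla)$. No symmetry of $A$ is assumed. We denote by $\cV$ the set of symmetric potentials $V\ge0$ of class $C_c^\infty$.

\begin{theorem}\label{main}
Consider the following properties.
\begin{enumerate}[\rm(a)]
\item There is $K$ such that, for every $0\le V\in L^\infty_{\rm loc}$, $(T_V(t))$ has a kernel satisfying \eqref{gauss}.
\item $\sup\{t^{d/2}\|T_V(t)\|_{1\to\infty}:V\in\cV,\ 0<t\le1\}<\infty$.
\item $\sup\{\|T_V(t)\|_{\infty\to\infty}:V\in\cV,\ 0<t\le1\}<\infty$.
\item For almost every $x$, \eqref{fact} holds with $S(x)$ symmetric.
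\end{enumerate}
Then {\rm(a)} implies {\rm(b)} and {\rm(c)}, and each of {\rm(b)} and {\rm(c)} implies {\rm(d)}. If the functions $A^{11}/\tr A^{11}$ and $A^{ij}-A^{ji}$ have a square-Dini modulus of continuity, in particular if $A$ has one, then the four properties are equivalent.
\end{theorem}

The proof needs the following notion. Let $A$ be smooth in a punctured neighborhood of the origin. A \emph{singular subsolution} is a function $u\in H^1(B(R))\cap C^\infty(B(R)\setminus\{0\})$, for some $R>0$, such that
\[
|u(x)|\to\infty\quad\text{and}\quad\frac{\ip{Lu(x),u(x)}}{|u(x)|^2}\to+\infty\qquad\text{as }x\to0 .
\]

\begin{lemma}\label{sing}
If $A$ is constant and does not satisfy {\rm(d)}, then there exists a singular subsolution $u$. If $d\ge3$, it can be chosen so that $|u(x)|\ge c|x|^{-\eps}$ for some $c,\eps>0$.
\end{lemma}

\begin{proof}
The statement is invariant under linear changes of the variable $x$. We write $r=|x|$ and $s=\log(1/r)$, and work where $r$ is small.

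\emph{Case 1: for all $\be\ne0$ and $\bff$ in $\R^m$, the quadratic form $\xi\mapsto\ip{A(\xi)\bff,\be}$ is a multiple of $\ip{A(\xi)\be,\be}$.}
Then $A(\xi)^T\be/\ip{A(\xi)\be,\be}$ does not depend on $\xi\ne0$. Fix $\xi_0\neq0$ and let $M=A(\xi_0)$. Every vector is an eigenvector of $(M^T)^{-1}A(\xi)^T$, so $A(\xi)=q(\xi)M$ for a positive definite quadratic form $q$. After a change of variables, $L=M\Delta$.

By assumption $M$ is not symmetric. Hence there are vectors $\be,\bff$, orthonormal with respect to the symmetric part of $M$, with $\kappa:=\ip{M\be,\bff}=-\ip{M\bff,\be}\ne0$. Let $\Gamma=r^{2-d}$ if $d\ge3$ and $\Gamma=s$ if $d=2$. Set
\[
z=\eps(1+2i/\kappa),\qquad w=\Gamma^z,\qquad u=(\operatorname{Re}w)\be+(\operatorname{Im}w)\bff .
\]
Since $\Gamma$ is harmonic,
\[
\ip{Lu,u}=\operatorname{Re}\big[(1+i\kappa)\overline w\Delta w\big]=\operatorname{Re}\big[(1+i\kappa)z(z-1)\big]\,|w|^2\frac{|\nabla\Gamma|^2}{\Gamma^2}.
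\]
The numerical factor equals $\eps+O(\eps^2)$, and $|u|$ is comparable to $|w|=\Gamma^\eps$. Finally, $|\nabla u|\le K\Gamma^{\eps-1}|\nabla\Gamma|$ is square integrable near $0$ if $\eps<1/2$. Thus $u$ has the required properties for small $\eps>0$.

\emph{Case 2: the two forms are not proportional for some $\be\neq0$ and $\bff$.}
After a change of variables, $\ip{A(\xi)\be,\be}=|\xi|^2$. Subtracting a multiple of $\be$ from $\bff$, we may assume that
\[
P(\xi):=\ip{A(\xi)\bff,\be}=\ip{H\xi,\xi},\qquad H=H^T\ne0,\quad\tr H=0 .
\]
For scalar functions $\psi,\varphi$ we then have $\ip{L(\psi\be+\varphi\bff),\be}=\Delta\psi+P(D)\varphi$. Set $\sigma=1$ if $d\ge3$ and $\sigma=1/s$ if $d=2$. We claim that there is a function $w$, smooth for small $r>0$, with
\begin{equation}\label{corr}
|\nabla^jw|\le K\sigma r^{-j}\quad(j=0,1,2),\qquad\ip{Lw,\be}\ge d\,\sigma^2r^{-2}.
\end{equation}

If $d\ge3$, take $\varphi=P(x)/r^2$. On the unit sphere,
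\[
P(D)\varphi=2\tr H^2-8|Hx|^2+8P(x)^2 .
\]
The spherical means of $|Hx|^2$ and $P(x)^2$ are $\tr H^2/d$ and $2\tr H^2/(d(d+2))$. So the mean of $P(D)\varphi$ is $c_0=2\frac{d-2}{d+2}\tr H^2>0$. Solving a Poisson equation on the sphere, we find $\psi$, smooth away from $0$ and homogeneous of degree $0$, with $\Delta\psi+P(D)\varphi=c_0r^{-2}$. A multiple of $\psi\be+\varphi\bff$ satisfies \eqref{corr}.

If $d=2$, then after a rotation and a rescaling of $\bff$ we have $P(\xi)=\xi_1^2-\xi_2^2$. Let $\theta$ be the polar angle. For $\varphi=g(s)\cos2\theta$, direct computation gives
\[
r^2P(D)\varphi=\tfrac12(g''-2g')+h\cos4\theta,\qquad h=\tfrac12(g''+6g'+8g).
\]
Take $g=1/s$ and $\psi=\frac1{16}h(s)\cos4\theta$. Since $r^2\Delta=D_s^2+D_\theta^2$, we get
\[
r^2(\Delta\psi+P(D)\varphi)=s^{-2}+s^{-3}+\tfrac1{16}h''\cos4\theta=s^{-2}+O(s^{-3}).
\]
Thus $w=3(\psi\be+\varphi\bff)$ satisfies \eqref{corr}, and the claim is proved.

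Now let $\ell=s$ if $d\ge3$ and $\ell=\log s$ if $d=2$. In both cases $|\nabla^j\ell|\le K\sigma r^{-j}$ for $j=1,2$, and $\Delta\ell\ge-(d-1)\sigma^2r^{-2}$. Define
\[
u=e^{\eps\ell}(\be+\eps w).
\]
Then $e^{-\eps\ell}Lu=\eps L(\ell\be+w)+O(\eps^2\sigma^2r^{-2})$ and $|L(\ell\be+w)|\le K\sigma r^{-2}$. Therefore
\[
e^{-2\eps\ell}\ip{Lu,u}=\eps\big(\Delta\ell+\ip{Lw,\be}\big)+O(\eps^2\sigma^2r^{-2})\ge(\eps-K\eps^2)\sigma^2r^{-2}.
\]
For small $\eps$, $|u|$ is comparable to $e^{\eps\ell}$, and $|\nabla u|\le Ke^{\eps\ell}\sigma/r$ is square integrable near $0$. This completes the proof.
\end{proof}

\begin{lemma}\label{transfer}
Let $u$ be a singular subsolution and $\lambda>0$. There exist $w\in H^1(\R^d)$, equal to $u$ near $0$, and sequences $(V_n)\subset\cV$ and $(g_k)\subset C_c^\infty$ such that, for every $k\geq 1$,
\[
\int_0^\infty\frac{t^{k-1}e^{-\lambda t}}{(k-1)!}T_{V_n}(t)g_k\,dt\longrightarrow w\quad\text{weakly in }L^2\text{ as }n\to\infty .
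\]
\end{lemma}

\begin{proof}
Shrink $R$ so that, in $B(R)\setminus\{0\}$, $A$ is smooth and $F=Lu-\lambda u$ satisfies $\ip{F,u}>0$. Take nonnegative $\eta,\tilde\eta\in C_c^\infty(B(R))$ with $\eta=1$ near $0$ and $\tilde\eta=1$ on the support of $\eta$. Define, away from the origin,
\[
V=\tilde\eta\,\frac{FF^T}{\ip{F,u}},\qquad w=\eta u,\qquad g_k=(\lambda-L+V)^kw .
\]
The potential $V$ is smooth, symmetric and nonnegative, and $Vw=\eta F$. Hence $g_1=\eta Lu-L(\eta u)$ belongs to $C_c^\infty(B(R)\setminus\{0\})$, and every $g_k$ is smooth and supported in the support of $g_1$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_n(x)=\chi(n^{-1}\log(1/|x|))$ and $V_n=\chi_nV\in\cV$. For large $n$ we have $V_n=V$ near the support of $g_1$. The integral in the statement is therefore
\[
w_n:=(\lambda-L+V_n)^{-k}g_k=(\lambda-L+V_n)^{-1}g_1,
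\]
and $(w_n)$ is bounded in $H^1$. If $w_\infty$ is a weak limit point, then $h=w_\infty-w\in H^1$ solves $(\lambda-L+V)h=0$ in $\R^d\setminus\{0\}$. Testing with $\chi_n^2h$ gives
\[
\lambda\int\chi_n^2|h|^2dx\le K\int|\nabla\chi_n|^2|h|^2dx\le K\int_{B(e^{-n})}\frac{|h|^2}{|x|^2\log^2|x|}dx .
\]
The last term tends to $0$ by Hardy's inequality, in its logarithmic form if $d=2$. Thus $w_\infty=w$.
\end{proof}

\begin{proposition}\label{fail}
Let $A$ be constant and not satisfy {\rm(d)}. There is $q_0\in(2,\infty]$, finite if $d\ge3$, such that, for the norms
\[
\|f\|_X=\|f\|_1+\|f\|_\infty,\qquad\|f\|_Y=\sup_{z\in\R^d}\|f\|_{L^{q_0}(B(z,1))},
\]
we have $\sup_{V\in\cV}\|T_V(t)\|_{X\to Y}=\infty$ for every $t>0$.
\end{proposition}

\begin{proof}
Take $u$ from Lemma \ref{sing}, and let $q_0=d/\eps$ if $d\ge3$ and $q_0=\infty$ if $d=2$. Then $u\notin L^{q_0}$ near $0$. Suppose that the supremum is finite for one value of $t$. The set $\cV$ is invariant under $V\mapsto r^2V(r\,\cdot)$, and the dilation by $r$ has norm at most $K(r+r^{-1})^d$ on $X$ and on $Y$. Hence, for some $j\in\N$,
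\[
\|T_V(t)\|_{X\to Y}\le K(t+t^{-1})^j,\qquad t>0,\ V\in\cV .
\]
The integrals in Lemma \ref{transfer}, with $\lambda=1$ and $k=j+1$, are then bounded in $Y$. So $\|w\|_Y<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b) and (c). Assume (b) or (c), and let $x_0$ be a Lebesgue point of $A$. Along a sequence $r\to0$, the coefficients $A_r=A(x_0+r\,\cdot)$ converge almost everywhere to $A(x_0)$. Fix $V\in\cV$. The semigroup of $\dv(A_r\nabla)-V$ at time $1$ is a rescaling of $T_{V^r}(r^2)$, where $V^r=r^{-2}V((\cdot-x_0)/r)\in\cV$. Its norm from $L^1$ to $L^\infty$ in case (b), or on $L^\infty$ in case (c), is thus bounded independently of $r$ and $V$. By Lemma \ref{approx}, the same bound holds for $\dv(A(x_0)\nabla)-V$. Proposition \ref{fail} shows that $A(x_0)$ satisfies (d).

Conversely, assume (d) and the continuity condition. With
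\[
S=\frac{A^{11}}{\tr A^{11}},\qquad q_{ij}=\frac12\tr(A^{ij}+A^{ji}),\qquad N^{ij}=\frac12(A^{ij}-A^{ji}),
\]
the operators $L-1_{B(n)}V$ belong to a class $\cE(\Lambda,\omega)$ independent of $n$ and of $V\ge0$. Theorem \ref{gaussthm} applies to them, and \eqref{local} allows us to let $n\to\infty$. This gives (a).
\end{proof}

For constant coefficients, the estimates already fail for a single potential.

\begin{theorem}\label{single}
Let $A$ be constant and not satisfy {\rm(d)}, let $q_0$ be as in Proposition \ref{fail}, and let $\kappa:\R^d\to[0,\infty)$ tend to $\infty$ at infinity. There is a smooth symmetric potential $V\ge0$ with $|V|\le\kappa$ such that
\[
\|T_V(t)\|_{p\to q}=\infty\qquad\text{for all }t>0,\ p\in[1,\infty],\ q\in[q_0,\infty].
\]
\end{theorem}

\begin{proof}
Fix $k\in\N$ and $t_0>0$. By Proposition \ref{fail} and translation invariance, there are a potential $U\in\cV$ and functions $f\in C_c^\infty$, $g\in C_c^\infty(B(1))$ with $\|f\|_X\le1$, $\|g\|_{q_0'}\le1$ and $(T_U(t)f,g)>k$ at $t=t_0$. By strong continuity, the inequality persists on a bounded open interval around $t_0$. For each $k$, countably many such intervals cover $(0,\infty)$. Enumerate all the resulting data as $(k_n,I_n,U_n,f_n,g_n)$.

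Choose $R_n\ge1$ so that $U_n$ is supported in $B(R_n)$ and $K\sqrt{\sup I_n}\,\|f_n\|_2\|g_n\|_2\le R_n$, where $K$ is the constant in \eqref{local}. Then choose $x_n$ so that the balls $B(x_n,2R_n)$ are disjoint and $\kappa\ge\|U_n\|_\infty$ on the $n$-th ball. The locally finite sum $V=\sum_nU_n(\cdot-x_n)$ is smooth, symmetric and nonnegative, and $|V|\le\kappa$. By \eqref{local},
\[
\big(T_V(t)f_n(\cdot-x_n),g_n(\cdot-x_n)\big)>k_n-1,\qquad t\in I_n.
\]
Every $t>0$ lies in intervals $I_n$ with arbitrarily large $k_n$, so $\|T_V(t)\|_{X\to Y}=\infty$. It remains to note that $\|f\|_p\le\|f\|_X$ and $\|f\|_Y\le K\|f\|_q$.
\end{proof}

Theorem \ref{single} applies to every weakly coupled system with constant nonproportional diffusion matrices, and to the Lam\'e operator $\Delta+\lambda\nabla\dv$ for every $\lambda>0$.

\section{Examples}\label{s6}

\subsection{Polynomially growing coefficients}
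Let $\alpha,\beta\ge0$ and $\gamma>\max\{\beta,\alpha-1\}$. Suppose that $A^{ij}=q_{ij}S$, where $Q$ is measurable and symmetric with eigenvalues comparable to $\ip x^{2\alpha}$, and $S$ is symmetric, bounded, uniformly positive and H\"older continuous. Suppose also that Hypothesis \ref{base}(ii) holds with $v=c\ip x^{2\gamma}$, $c>0$, and that $|b|\le K\ip x^{2\beta+1}$. Set
\[
\nu=(2\beta+1-2\alpha)^+,\quad\delta=\min\Big\{\frac{\gamma+1-\alpha}2,\gamma-\beta\Big\},\quad\Phi(t,x)=\min\{t\ip x^{2\gamma},\ip x^{2\delta}\}.
\]
Then, for some $c_1>0$,
\begin{equation}\label{poly}
|p(t,x,y)|\le Kt^{-\frac d2\max\{1,\nu/\gamma\}}e^{-c_1\Phi(t,x)-c_1\Phi(t,y)},\qquad t\in(0,1].
\end{equation}

Indeed, Hypotheses \ref{unb} hold with $\rho(x)=\ip x^{-\nu}$. Define $\Phi_n$ as $\Phi$, with $\min\{\ip x,n\}$ in place of $\ip x$, and let $\phi_n(s,x)=\eps\operatorname{sgn}(s-t/2)\Phi_n(|s-t/2|,x)$. We have $D_s\phi_n\le\eps\ip x^{2\gamma}$ and $|\nabla\phi_n|\le K\eps\ip x^{2\delta-1}$. By the choice of $\delta$, $\phi_n$ is a Lyapunov weight if $\eps$ is small, independently of $n$ and $t$. Apply Theorem \ref{weighted} and let $n\to\infty$. Estimate \eqref{poly} follows, because $r_x^{-1}\le K(t^{-1/2}+\ip x^\nu)$ and $\ip x^\nu e^{-a\Phi(t,x)}\le K_at^{-\nu/(2\gamma)}$ for every $a>0$.

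The constants in \eqref{poly} do not change if any locally bounded accretive matrix is added to $V$. For $m=2$ one may add, for instance, $e^{|x|^2}\left(\begin{smallmatrix}1&2\\2&4\end{smallmatrix}\right)$ or $e^{|x|^2}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, both of which violate \eqref{dom}.

\subsection{Optimality of the square-Dini condition}

\begin{proposition}\label{dini}
Let $d\ge3$ and let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(r)^2r^{-1}dr=\infty$. There is $\delta:\R^d\to[-\frac12,\frac12]$, with modulus of continuity $K\omega$, such that properties {\rm(a)} and {\rm(c)} of Theorem \ref{main} fail for the weakly coupled system with $Q^1=(1+\delta)I$ and $Q^2=(1-\delta)I$.
\end{proposition}

\begin{proof}
Let $a$ be a mollification of $s\mapsto\omega(e^{-s})$. By concavity, $a(s)$ is comparable to $\omega(e^{-s})$ and $-a\le a'\le0$. Moreover, $a(s)\to0$ as $s\to\infty$ and $\int^\infty a^2ds=\infty$. In particular, the nondecreasing function $e^sa(s)$ tends to $\infty$.

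Write $r=|x|$ and $s=\log(1/r)$. Let $s_0$ be a large zero of the cosine, and set $\delta=a(s)\cos s$ for $s\ge s_0$ and $\delta=0$ otherwise. The bounds $|\delta|\le K\omega(r)$ and $|\nabla\delta|\le K\omega(r)/r$ show that $\delta$ has modulus $K\omega$. After a rotation in $\R^2$, $L=\dv(S\nabla)$ with $S=\left(\begin{smallmatrix}1&\delta\\\delta&1\end{smallmatrix}\right)$. For $u=u(s)$ and $J=\ip{Su',u}$, we have
\[
r^2\ip{Lu,u}=J'-(d-2)J-\ip{Su',u'} .
\]
Take $\eps=1/64$ and $u=e^\ell(\cos\theta,\sin\theta)$, where
\[
\theta=-\eps a\sin s,\qquad(1+\delta\sin2\theta)\ell'+\delta\theta'\cos2\theta=-\eps a^2/4 .
\]
Then $J=-\frac\eps4a^2e^{2\ell}$, $|\theta'|\le2\eps a$ and
\[
\ell'=\eps a^2\big(\tfrac14+\tfrac12\cos2s\big)+\eps aa'\sin s\cos s+O(a^4).
\]
The integrals $\int^\infty a^2\cos2s\,ds$ and $\int^\infty|aa'|ds$ converge. Hence $\ell\to\infty$ and $\ell=o(s)$, so $|u|\to\infty$ and $u\in H^1$ near $0$. Since $a'\le0$,
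\[
\frac{\ip{Lu,u}}{|u|^2}\ge e^{2s}a^2\Big(\frac\eps4-8\eps^2-O(a^2)\Big)\to\infty .
\]
Thus $u$ is a singular subsolution. Property (c) would give $\|T_V(t)\|_{\infty\to\infty}\le Ke^{Kt}$ for all $t>0$ and $V\in\cV$. Lemma \ref{transfer}, with $k=1$ and large $\lambda$, would then imply that $u$ is bounded near $0$, a contradiction.
\end{proof}

\subsection{Time-dependent potentials}\label{time}
Let $d\ge3$ and $L=S\Delta$, where $S$ is constant, symmetric and positive definite but not a multiple of the identity. We show that Corollary \ref{moser} fails if $V$ may depend on $t$.

Take a unit vector $\be$ that is not an eigenvector of $S$. After a dilation, $\ip{S\be,\be}=1$. Choose $\bff\perp\be$ with $\ip{S\bff,\be}=1$. For $t<0$, set
\[
\varrho=|x|^2-t,\qquad\theta=-t/\varrho,\qquad\psi=-\log\varrho+(2d+3)\theta,\qquad\varphi=-M\sqrt\theta .
\]
Direct computation gives
\[
\varrho(\Delta\psi-D_t\psi+\Delta\varphi)\ge2-(2d+3)(2d+1)\theta+3M\theta^{3/2}\ge1
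\]
if $M$ is large. The spatial derivatives of order $j=1,2$ of $\psi$ and $\varphi$ are $O(\varrho^{-j/2})$, while $D_t\psi$ and $D_t(\varphi^2)$ are $O(\varrho^{-1})$. Hence $u=e^{\eps\psi}(\be+\eps\varphi\bff)$ and $F=Lu-D_tu$ satisfy
\[
\ip{F,u}\ge e^{2\eps\psi}(\eps-K\eps^2)\varrho^{-1}>0
\]
for small $\eps>0$. Therefore $D_tu=Lu-Vu$, where $V=FF^T/\ip{F,u}$ is smooth, symmetric and nonnegative for $t<0$. Since $|u|$ is comparable to $\varrho^{-\eps}$, the solutions $u(\cdot-\tau,\cdot)$ stay bounded in $L^2(Z_1)$ as $\tau\to0^+$, while their values at $(0,0)$ diverge.

\end{document}
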